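\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,bm}

\begin{document}

\begin{center}
{\Large {\bf Geometric Mean Neutrino Mass Relation\\ from a Family Symmetry}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12cm}
\noindent Abstract:\\
Oscillation experiments fix two neutrino mass squared differences and
leave the absolute masses open. The relation $m_2=\sqrt{m_1m_3}$
supplies the missing condition, but it has so far been an assumption.
We derive it in a renormalizable see-saw model with a softly broken
$U(1)$ and an $SU(2)$ family symmetry broken by one scalar doublet. At
tree level it holds for arbitrary couplings, needs no vacuum alignment,
and allows any lepton mixing. We prove that the resulting mass matrix
is the only invertible one, linear in free complex parameters, that
enforces the relation with an adjustable mass ratio. Loop corrections
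to the relation are finite, and the one-loop $Z$ and Higgs corrections
cancel when the messenger fermions are heavy. With present data the
model gives $m_1=(1.532\pm0.016)$ meV, $m_2=(8.77\pm0.04)$ meV and
$m_3=(50.16\pm0.15)$ meV.
\end{minipage}
\end{center}

Solar, atmospheric, reactor and accelerator experiments are well
described by oscillations among three massive neutrinos. We use the
standard parametrization of the Pontecorvo-Maki-Nakagawa-Sakata matrix
$V$, in which $|V_{e1}|=c_{12}c_{13}$, $|V_{e2}|=s_{12}c_{13}$ and
$|V_{e3}|=s_{13}$, with $s_{ij}=\sin\theta_{ij}$ and
$c_{ij}=\cos\theta_{ij}$. The Majorana phases are included in $V$, so
the masses $m_i$ are positive. A global fit\cite{nufit} that includes
the recent JUNO data\cite{juno} gives, for normal ordering and with
$1\sigma$ errors,
\begin{eqnarray}
&&s^2_{12}=0.3039^{+0.0054}_{-0.0055},\quad
s^2_{23}=0.480^{+0.076}_{-0.015},\quad
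s^2_{13}=0.02240^{+0.00052}_{-0.00057},\nonumber\\
&&\Delta m^2_{21}=7.451^{+0.071}_{-0.069}\times10^{-5}\,\mbox{eV}^2,\quad
\Delta m^2_{31}=(2.514\pm0.015)\times10^{-3}\,\mbox{eV}^2,
\label{data}
\end{eqnarray}
where $\Delta m^2_{ij}=m_i^2-m_j^2$.

One more condition is needed to find the masses themselves. The
geometric mean relation
\begin{eqnarray}
m_2^2=m_1m_3,\qquad m_1\le m_2\le m_3,\label{gm}
\end{eqnarray}
was conjectured by Xing\cite{xing}, for both the light and the heavy
neutrinos of the see-saw mechanism\cite{seesaw}, and was also assumed
by Kaus and Meshkov\cite{kaus}. He and Zee\cite{hz} worked out its
consequences and suggested the mass matrix
\begin{eqnarray}
M_\nu=\begin{pmatrix}0&0&a\\0&a&0\\a&0&b\end{pmatrix}=a\,\eta+b\,\Pi,
\qquad
\eta=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\quad
\Pi={\rm diag}(0,0,1).\label{hz}
\end{eqnarray}
They obtained the zeros from a $Z_8$ symmetry. The equality of the 13
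and 22 entries, which is the relation itself, was put in by hand, and
they left its derivation in a complete model as an open problem. We
know of no solution in the literature. Approximate geometric
hierarchies have been linked to a horizontal $SU(3)$\cite{davidson}.
The exact mass sum rules known from discrete groups\cite{sumrule} are
linear relations among powers of the complex masses, and do not include
Eq.~(\ref{gm}).

In this paper we solve that problem. We first show that Eq.~(\ref{hz})
is essentially the only linear texture that can work. We then give a
renormalizable model whose most general Lagrangian yields it, with
realistic charged leptons, and examine the radiative corrections. The
ingredients are familiar: families in a triplet of $SU(2)$ or
$SO(3)$\cite{so3}, heavy messenger fermions\cite{fn}, and a $U(1)$
broken only by mass terms\cite{soft}. Powers of a single non-Abelian
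spurion have recently been used to generate mass
hierarchies\cite{greljo}. What is new here is that a doublet spurion
gives an exact mass relation.

Let us start with the masses that the model will predict.
Equation~(\ref{gm}) implies
$\Delta m^2_{32}=(m_3/m_2)^2\Delta m^2_{21}$, so the smaller splitting
lies at the bottom and the ordering is normal\cite{xing}. As in
Ref.~\cite{hz},
\begin{eqnarray}
(m_1,m_2,m_3)=
\frac{\left(\Delta m^2_{21},\ \sqrt{\Delta m^2_{21}\Delta m^2_{32}},\
\Delta m^2_{32}\right)}{\sqrt{\Delta m^2_{32}-\Delta m^2_{21}}}.
\end{eqnarray}
Treating the errors in Eq.~(\ref{data}) as independent, we find
\begin{eqnarray}
m_1=(1.532\pm0.016)\,\mbox{meV},\quad m_2=(8.77\pm0.04)\,\mbox{meV},
\quad m_3=(50.16\pm0.15)\,\mbox{meV}.\label{masses}
\end{eqnarray}
The common ratio is $r=m_1/m_2=m_2/m_3=0.175$. The gain in precision
over Ref.~\cite{hz} is due entirely to the new data.

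Cosmology is sensitive to the sum of the masses, which is
$m_{sum}=(60.46\pm0.15)$ meV. The 95\% limit from DESI and the cosmic
microwave background is 59.2 meV in $\Lambda$CDM, and 166 meV if dark
energy evolves\cite{desi}. The prediction lies just above the first
limit. This tension is hardly specific to Eq.~(\ref{gm}), since
oscillations alone require at least 58.8 meV.

The effective masses in beta decay and neutrinoless double beta decay
are $m_\beta=(\sum_i m_i^2|V_{ei}|^2)^{1/2}$ and
$m_{\beta\beta}=|\sum_i m_iV_{ei}^2|$. The three terms in
$m_{\beta\beta}$ have moduli 1.04, 2.60 and 1.12 meV, so they cannot
cancel. For arbitrary Majorana phases,
\begin{eqnarray}
m_\beta=(8.99\pm0.08)\,\mbox{meV},\qquad
0.44\,\mbox{meV}\le m_{\beta\beta}\le4.77\,\mbox{meV},
\end{eqnarray}
where the range is for central values. Both are below present
sensitivities.

We now turn to the mass matrix. Equation~(\ref{hz}) obeys
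Eq.~(\ref{gm}) exactly for all complex $a$ and $b$, and the condition
$b\gg a$ used in Ref.~\cite{hz} is not needed. The second field has
mass $|a|$. The two masses in the remaining block have product $|a|^2$,
and their squares add up to $2|a|^2+|b|^2$. Hence
\begin{eqnarray}
m_2=|a|,\qquad m_1m_3=|a|^2,\qquad m_3-m_1=|b|.\label{exact}
\end{eqnarray}

There is a converse. A mass matrix built from several operators with
free complex coefficients ranges over a linear space, and at least two
dimensions are needed for $r$ to be adjustable.

{\it Let ${\cal V}$ be a complex linear space of symmetric $3\times3$
matrices, of dimension at least two, that contains an invertible
matrix. If every $M\in{\cal V}$ satisfies Eq.~(\ref{gm}), then one
unitary change of basis $M\to U^TMU$ turns ${\cal V}$ into the set of
matrices (\ref{hz}).}

To prove this, write $\|M\|^2={\rm Tr}\,M^\dagger M$ and let
${\rm adj}\,M$ be the matrix of cofactors. The elementary symmetric
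functions of the $m_i^2$ are $I_1=\|M\|^2$, $I_2=\|{\rm adj}\,M\|^2$
and $I_3=|\det M|^2$. Equation~(\ref{gm}) gives
\begin{eqnarray}
I_2=m_2^2I_1,\qquad I_3=m_2^6,\qquad\mbox{and so}\qquad
I_2^3=I_1^3I_3.\label{inv}
\end{eqnarray}
Let $z$ denote linear coordinates on ${\cal V}$. The last equation
holds for all $z$, so it is an identity between polynomials in $z$ and
$\bar z$ regarded as independent variables. By unique factorization,
the multiplicity of every irreducible factor of $I_3$ is divisible by
three. Now $I_3$ is the product of the nonzero homogeneous cubic
$\det M(z)$ and a polynomial in $\bar z$ alone. Therefore
$\det M=\ell^3$ for some linear function $\ell(z)$, and $m_2=|\ell|$.

On the hyperplane $\ell=0$ we have $m_1=m_2=0$, so every matrix there
has the form $nn^T$. The sum of two such matrices has rank two unless
they are proportional. The hyperplane is thus a line, and ${\cal V}$
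has dimension two. Choose the basis so that this line is spanned by
$\Pi$, and pick $M_0\in{\cal V}$ with $|\ell|=1$ and zero 33 entry.
Since $\det(M_0+b\Pi)$ does not depend on $b$, the upper left
$2\times2$ block of $M_0$ is singular. A unitary rotation of the first
two fields then gives
\begin{eqnarray}
M_0+b\Pi=\begin{pmatrix}0&0&q\\0&p&s\\q&s&b\end{pmatrix},
\qquad |pq^2|=1.
\end{eqnarray}
All these matrices have $m_2=1$, so $I_2=I_1$ for every complex $b$:
\begin{eqnarray}
|pb-s^2|^2+2|sq|^2+2|pq|^2+|q|^4=|b|^2+|p|^2+2|q|^2+2|s|^2.
\end{eqnarray}
The terms quadratic in $b$ give $|p|=1$, and hence $|q|=1$. The linear
terms give $s=0$. Rephasing the first two fields sets $p=q=1$, which
completes the proof.

This tells us what kind of symmetry to look for. Texture zeros in
$M_\nu$ are not enough, because a space defined by zeros is spanned by
singular matrices, and $\ell$ would vanish on all of it. A symmetry
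left unbroken by $M_\nu$ is not enough either. With three distinct
nonzero masses it can only change the signs of the mass
eigenstates\cite{lam}, and so leaves the masses free. The clue is that
$\eta$ is the invariant bilinear form on an $SU(2)$ triplet, while
$\Pi=nn^T$ with $n^T\eta n=0$. A null vector is the square of a spinor,
so we should break $SU(2)$ with a doublet.

We therefore impose a global family symmetry $SU(2)_F$. Two doublets
$\chi$ and $\xi$ combine into a singlet and a triplet,
\begin{eqnarray}
[\chi\xi]=\chi_1\xi_2-\chi_2\xi_1,\qquad
(\chi\xi)=\Big(\chi_1\xi_1,\ \frac{i}{\sqrt2}(\chi_1\xi_2+\chi_2\xi_1),
\ \chi_2\xi_2\Big).
\end{eqnarray}
All triplets are written in this orthonormal basis, whose components
have $J_3=1,0,-1$. Their invariant product is $T\cdot T'=T^T\eta T'$,
as one checks from $(\chi\chi)\cdot(\xi\xi)=[\chi\xi]^2$. We also
require the terms of dimension four to conserve a charge $X$. Terms of
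lower dimension may violate $X$ in every possible way.

The Higgs doublet $H$ is neutral under both symmetries, with
$\langle H^0\rangle=v=174$ GeV. The lepton doublets $L$, the new gauge
singlet fermions $N,D,D^c,S$, and one gauge singlet scalar $\psi$
transform as follows:
\begin{eqnarray}
\begin{array}{c|cccccc}
&\ L\ &\ N\ &\ D\ &\ D^c\ &\ S\ &\ \psi\ \\ \hline
SU(2)_F&3&3&2&2&1&2\\
X&0&0&-1&1&-2&1
\end{array}
\end{eqnarray}
All fermions are left-handed Weyl fields. The conjugate doublet is
$\tilde\psi=(-\psi_2^*,\psi_1^*)$. The most general masses and Yukawa
couplings of the singlet fermions are
\begin{eqnarray}
-{\cal L}_\nu&=&y\,(L\cdot N)H+\tfrac12M_N\,N\cdot N+M_D[DD^c]
+\tfrac12M_SS^2\nonumber\\
&&+f\,N\cdot(\psi D)+f'N\cdot(\tilde\psi D^c)+h\,[\psi D^c]S+{\rm h.c.}
\label{lag}
\end{eqnarray}
To see that nothing is missing, note that $\psi$ or $\tilde\psi$ must
join $N$ or $S$ to $D$ or $D^c$, and only three of these eight
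couplings conserve $X$. The mass terms $[DD]$ and $[D^cD^c]$ vanish
identically. Only $M_S$ violates $X$.

Because $[\psi\psi]=0$, the scalar potential depends only on
$\psi^\dagger\psi$ and $H^\dagger H$. Any nonzero vacuum value can be
rotated by $SU(2)_F$ to $\psi=(w,0)$, $\tilde\psi=(0,w)$ with $w>0$, so
there is no alignment to arrange. The mass terms containing $D$ or
$D^c$ become
\begin{eqnarray}
M_D(D_1D^c_2-D_2D^c_1)+fwN_3D_1+w(f'N_1+hS)D^c_2
+\frac{iw}{\sqrt2}N_2(fD_2+f'D^c_1).
\end{eqnarray}

The see-saw formula needs only the $NN$ block of the inverse of the
$8\times8$ heavy mass matrix. We obtain this block exactly, with no
assumed hierarchy among the heavy masses, by eliminating the other
fields at zero momentum. Eliminating the pairs $(D_1,D_2^c)$ and
$(D_2,D_1^c)$ gives
\begin{eqnarray}
-\frac{fw^2}{M_D}N_3(f'N_1+hS)-\frac{ff'w^2}{2M_D}N_2^2
=-\frac{ff'w^2}{2M_D}N\cdot N-\frac{fhw^2}{M_D}N_3S.
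\end{eqnarray}
Eliminating $S$ then leaves $\frac12N^TM_RN$, with
\begin{eqnarray}
M_R=A\,\eta-B\,\Pi,\qquad A=M_N-\frac{ff'w^2}{M_D},\qquad
B=\frac{f^2h^2w^4}{M_D^2M_S}.\label{mr}
\end{eqnarray}
We take $M_D$, $M_S$ and $A$ to be nonzero, so that all eight singlets
are massive. Since $\eta^2=1$ and $\Pi\eta\Pi=0$, we have
$M_R^{-1}=\eta/A+(B/A^2)\,\eta\Pi\eta$. The Dirac mass matrix is
$yv\eta$, and therefore
\begin{eqnarray}
M_\nu=-y^2v^2\,\eta M_R^{-1}\eta
=-\frac{y^2v^2}{A}\begin{pmatrix}0&0&1\\0&1&0\\1&0&B/A\end{pmatrix}.
\label{main}
\end{eqnarray}

This is our main result. {\it At tree level, and up to the usual
see-saw corrections of relative order $v^2/M_{heavy}^2$, the model
gives the matrix (\ref{hz}), and hence $m_2=\sqrt{m_1m_3}$, for
arbitrary complex values of its couplings and masses.}

The reason for the equality of the 13 and 22 entries is simple. The
symmetric product $NN$ contains family spins 0 and 2, and only spin 2
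can split these entries. Two scalar doublets carry at most spin 1, so
four are needed. The only tree contribution to $M_R$ with four doublets
is $S$ exchange. By $X$ conservation at the vertices it is proportional
to $[N\cdot(\psi\psi)]^2=w^4N_3^2$, which changes the 33 entry alone.

The data fix $|B/A|=1/r-r=5.55$. For example, $f=h=0.01$, $f'=0$,
$y=2.3\times10^{-4}$, $w=10^{13}$ GeV, $M_D=10^{12}$ GeV,
$M_S=10^{11}$ GeV and $M_N=1.8\times10^8$ GeV give approximately the
masses (\ref{masses}) at tree level. The three Goldstone bosons of
$SU(2)_F$ escape the limits from rare lepton decays and stellar cooling
for $w\gg10^{10}$ GeV\cite{familon}.

When $D$, $D^c$ and $S$ decouple, that is, become heavy and weakly
mixed with $N$ at fixed $A$ and $B$, the matrix $M_R$ gives the
physical masses $M_1\le M_2\le M_3$ of three right-handed neutrinos. It
has the form (\ref{hz}) too, so
\begin{eqnarray}
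M_1/M_2=M_2/M_3=r.\label{heavy}
\end{eqnarray}
The common hierarchy of light and heavy neutrinos conjectured in
Ref.~\cite{xing} thus follows as well.

We must still give masses to the charged leptons without disturbing
Eq.~(\ref{main}). We do this with weak singlets only. Then $L$ has
nothing to mix with before electroweak breaking, and its kinetic term
stays canonical. The three usual fields $e^c_i$ are family singlets
with $X=0$. We add a vector-like pair of family triplets $E,E^c$ with
$X=0$, and three vector-like pairs of family doublets $F_k,F_k^c$ with
$X(F_k)=(-1,-1,1)$ and $X(F_k^c)=(-1,1,1)$. The fields $E$ and $F_k$
have electric charge $-1$. Among the allowed terms are
\begin{eqnarray}
-{\cal L}_e&=&y_E(L\cdot E^c)H^\dagger+M_E\,E\cdot E^c\nonumber\\
&&+\sum_k\Big\{M_F[F_kF_k^c]+g_k\,E\cdot(\alpha_kF_k^c)
+[\beta_kF_k]\,(ue^c)_k\Big\}+{\rm h.c.},
\end{eqnarray}
where $\alpha_k=(\psi,\tilde\psi,\tilde\psi)$,
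$\beta_k=(\psi,\psi,\tilde\psi)$, and $u$ is a $3\times3$ matrix.

No coupling in this sector affects Eq.~(\ref{main}) at tree level. To
show that the data can be fitted, it is enough to keep the terms
displayed and choose $g_kw=-M_E(1,-i\sqrt2,1)$. The states that are
massless before electroweak breaking are found by varying $F_k$ and
$E$:
\begin{eqnarray}
F_k^c=\frac{\beta_k}{w}(Ze^c)_k,\qquad E^c=Ze^c,\qquad
Z=\frac{w}{M_F}\,u.
\end{eqnarray}
Their kinetic matrix is $1+2Z^\dagger Z$, so the charged lepton Yukawa
matrix is
\begin{eqnarray}
Y_e=y_E\,\eta Z\,(1+2Z^\dagger Z)^{-1/2}.
\end{eqnarray}
The singular value decomposition of $Z$ shows that every matrix with
singular values below $|y_E|/\sqrt2$ has this form. Thus $y_E=0.02$
already allows the observed charged lepton masses together with any
$V$. Of the twelve lepton masses, angles and phases, the model fixes
exactly one combination.

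Next we ask how well the relation survives radiative corrections. Let
\begin{eqnarray}
R=\ln\frac{m_1m_3}{m_2^2}=\ln|\det M_\nu|-3\ln m_2.
\end{eqnarray}
All counterterms respect $SU(2)_F$. Each insertion of an $X$ violating
mass lowers the degree of divergence, so those of dimension four also
respect $X$. The counterterms therefore only shift the parameters of
the most general Lagrangian, and $R$ vanishes at tree level for all
values of these. Equation~(\ref{gm}) is thus a natural relation in the
sense of Ref.~\cite{natural}, with finite and calculable corrections.

Loops of $\psi$ can be made as small as we wish. Multiply its Yukawa
couplings by $\kappa$, its quartic couplings by $\kappa^2$, and $w$ by
$1/\kappa$. The tree-level fermion masses and mixings do not change,
while these loops are multiplied by $\kappa^2$. Further loops are
suppressed by $y^2/16\pi^2$ or $y_E^2/16\pi^2$, both below
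$3\times10^{-6}$ for the values above. We have not computed the
coefficients of these contributions.

The standard model couplings cannot be reduced in this way. Corrections
common to the three families drop out of $R$, but the $Z$ and Higgs
loops depend on the heavy masses. In the decoupling limit we can use
the known one-loop see-saw formula\cite{loop}. For $M_j\gg m_h$ it
replaces each $1/M_j$ by $(1-\epsilon_j)/M_j$, where
\begin{eqnarray}
\epsilon_j=\frac{1}{32\pi^2v^2}\left(m_h^2\ln\frac{M_j^2}{m_h^2}
+3m_Z^2\ln\frac{M_j^2}{m_Z^2}\right).
\end{eqnarray}
Our Dirac matrix is $yv$ times a unitary matrix, so the light masses
are $|y|^2v^2(1-\epsilon_j)/M_j$. In the example above each mass moves
by more than 10\%, and $m_1/m_3$ by about 3\%. However, $\epsilon_j$ is
linear in $\ln M_j$. At one-loop order, Eq.~(\ref{heavy}) then gives
\begin{eqnarray}
R=2\epsilon_2-\epsilon_1-\epsilon_3
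=-\frac{m_h^2+3m_Z^2}{16\pi^2v^2}\,\ln\frac{M_1M_3}{M_2^2}=0.
\end{eqnarray}
Away from the decoupling limit this cancellation need not be complete.

There remains the tau Yukawa coupling. Running down from the messenger
scale $\Lambda$ changes $M_\nu$, in the flavor basis and up to an
overall factor, into $IM_\nu I$. Here $I={\rm diag}(1,1,e^\Delta)$ and
$|\Delta|\simeq3y_\tau^2\ln(\Lambda/m_Z)/32\pi^2$\cite{rge}. This
shifts $\ln|\det M_\nu|$ by $2\Delta$. It shifts $\ln m_2$ by an amount
between $0$ and $2\Delta$, because each factor $I$ multiplies a
singular value by a number between $1$ and $e^\Delta$. The effect is
therefore bounded by
\begin{eqnarray}
|R|\le4|\Delta|<10^{-4}\qquad\mbox{for}\quad\Lambda\le10^{12}\,\mbox{GeV}.
\end{eqnarray}
This is a hundred times smaller than the present relative error on
$m_1$.

Finally, a variant of the model connects the masses with $\theta_{13}$
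and $m_{\beta\beta}$. Let one of the three $e^c_i$ have $X=-2$ and be
odd under a $Z_2$. Give it its own odd fields: a Higgs doublet $H'$ and
a triplet pair $E',E'^c$ with $X=0$, and a doublet pair $F',F'^c$ with
$X=1,-1$. Let the $Z_2$ be broken only by the dimension two term
$H^\dagger H'$. Equation~(\ref{main}) is unchanged. The odd fermions
admit no $X$ violating mass, so their mass terms conserve $X-2J_3$, and
the light odd state couples only to $L_3$. If this coupling gives a
mass term $m_0$, then $M_eM_e^\dagger-m_0^2\Pi$ is positive
semidefinite. The component $p_3$ of the left-handed electron along
$L_3$ must then satisfy $|p_3|\le m_e/m_0$.

With phases chosen so that $a,b>0$, the first and third mass
eigenvectors of Eq.~(\ref{hz}) are $i(1,0,-r)/\sqrt{1+r^2}$ and
$(r,0,1)/\sqrt{1+r^2}$. At tree level it follows that
\begin{eqnarray}
|V_{e3}+irV_{e1}|=\sqrt{1+r^2}\,|p_3|\le0.0049\,\frac{m_\mu}{m_0}.
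\label{ve3}
\end{eqnarray}
Suppose that the odd sector is the one that supplies the muon mass, so
that $m_0\sim m_\mu$. Since
$m_1V_{e1}^2+m_3V_{e3}^2=m_3(V_{e3}+irV_{e1})(V_{e3}-irV_{e1})$, we
obtain
\begin{eqnarray}
\tan\theta_{13}\simeq c_{12}\sqrt{\frac{\Delta m^2_{21}}{\Delta m^2_{32}}}
=0.146,\qquad
m_{\beta\beta}\simeq m_2s_{12}^2c_{13}^2=2.60\,\mbox{meV},
\end{eqnarray}
the second to within about $0.07\,(m_\mu/m_0)$ meV. The measured
$\tan\theta_{13}$ is 0.151. More precisely, the data give
$|V_{e3}|-r|V_{e1}|=0.0055\pm0.0022$. This is compatible with
Eq.~(\ref{ve3}) for $m_0\simeq m_\mu$, but it favors $|p_3|$ near its
bound and lies $2.5\sigma$ from $p_3=0$. Other relations between
$\theta_{13}$ and the ratio of splittings are discussed in
Ref.~\cite{rtw}.

In summary, the geometric mean relation follows from an $SU(2)$ family
symmetry broken by one doublet, together with a softly broken $U(1)$.
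The model is renormalizable, needs no vacuum alignment or equality
among couplings, and produces the only linear texture that can enforce
the relation with an adjustable ratio. With heavy messengers the
right-handed neutrinos share the same hierarchy, and this protects the
relation from the one-loop $Z$ and Higgs corrections. The model does
not explain the value of $r$, the charged lepton masses, or the two
large mixing angles. It predicts Majorana neutrinos with normal
ordering and $m_{sum}=(60.46\pm0.15)$ meV.

\end{document}
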